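\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\stabCM}{\underline{CM}}
\DeclareMathOperator{\modules}{mod}
\DeclareMathOperator{\stabmod}{\underline{mod}}
\DeclareMathOperator{\proj}{proj}
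\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\gld}{gl.dim}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\iso}{\cong}

\title[Higher preprojective algebras and cluster categories]{Higher preprojective algebras and cluster categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iyama and Oppermann on the $(n+1)$-preprojective algebra of an algebra which is $n$-representation-finite or has the vosnex property. We show that one explicit self-dual complex yields both the Iwanaga-Gorenstein property and the stable $(n+1)$-Calabi-Yau property. We then show that the resulting duality of $\Ext$-groups, with no lift to the DG level, identifies the stable category of Cohen-Macaulay modules with an $(n+1)$-Amiot cluster category. In particular this category has an $(n+1)$-cluster tilting object.
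\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stable module category of a preprojective algebra of Dynkin type is one of the basic examples of cluster theory. It is $2$-Calabi-Yau \cite{CB}, it has a cluster tilting object \cite{GLS1}, and Amiot \cite{Am} identified it with the cluster category of the stable Auslander algebra of the quiver. Iyama and Oppermann \cite{IO} extended these results to algebras of higher global dimension.

Our purpose is to give a short proof of their theorems. For a finite dimensional algebra $\Lambda$ of global dimension at most $n$ we put
\[ \Pi = T_{\Lambda} \Ext^n_{\Lambda}(D\Lambda, \Lambda) \qquad \text{and} \qquad \Gamma = \sEnd_{\Lambda}(\Pi). \]
Thus $\Pi$ is the \emph{$(n+1)$-preprojective algebra}, called $\widetilde{\Lambda}$ in \cite{IO}. The first result concerns $n$-representation-finite algebras, for which $\Gamma$ is the stable $n$-Auslander algebra.

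\begin{theorem}[Iyama-Oppermann] \label{thm.intro1}
Let $\Lambda$ be $n$-representation-finite.
\begin{enumerate}
\item (Theorem~\ref{thm.duality}, Corollary~\ref{cor.CY}) $\Pi$ is self-injective and $\stabmod \Pi$ is $(n+1)$-Calabi-Yau.
\item (Theorem~\ref{thm.cluster}) $\stabmod \Pi$ is triangle equivalent to the $(n+1)$-Amiot cluster category $\CC^{n+1}_{\Gamma}$.
\item (Corollary~\ref{cor.cto}) $\stabmod \Pi$ has an $(n+1)$-cluster tilting object.
\end{enumerate}
\end{theorem}

The second result assumes only the vosnex property (Definition~\ref{def.vosnex}). For $n \leqslant 2$ this just says that $\Pi$ is finite dimensional.

\begin{theorem}[Iyama-Oppermann] \label{thm.intro2}
Let $\Lambda$ have the vosnex property.
\begin{enumerate}
\item (Theorem~\ref{thm.duality}, Corollary~\ref{cor.CY}) $\Pi$ is Iwanaga-Gorenstein of dimension at most $1$ and $\stabCM(\Pi)$ is $(n+1)$-Calabi-Yau.
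\item (Theorem~\ref{thm.cluster}) $\stabCM(\Pi)$ is triangle equivalent to $\CC^{n+1}_{\Gamma}$.
\item (Corollary~\ref{cor.cto}) $\stabCM(\Pi)$ has an $(n+1)$-cluster tilting object.
\end{enumerate}
\end{theorem}

The base field is arbitrary. For (2) and (3) we keep the standing convention of \cite{IO} on cluster categories (Remark~\ref{rem.separable}).

The proof in \cite{IO} is based on a cluster tilting subcategory of the derived category of $\Lambda$. It obtains (1) from sequences of approximation triangles, generalizing Keller-Reiten \cite{KR}. For (2) it constructs a graded equivalence in two ways, and passes to the ungraded category by Keller's universal property of orbit categories \cite{K2}. Parts of this have since been understood better. The graded equivalence belongs to the tilting theory of Yamaura \cite{Ya}, Lu-Zhu \cite{LZ} and Kimura-Minamoto-Yamaura \cite{KMY}, which takes the Iwanaga-Gorenstein property as an input. The Morita theorem of Hanihara-Iyama \cite{HI} passes from graded to ungraded categories once the Calabi-Yau duality has been lifted to the DG level. In the $n$-representation-finite case Wu \cite{Wu} has given another approach, through relative Calabi-Yau completions.

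We prove both theorems together, and use nothing from \cite{IO} except definitions. The simplification comes from two observations.

The first is that a $\Pi$-module is a $\Lambda$-module $X$ with a linear form $t_X$ on $\Ext^n_{\Lambda}(X,X)$. For two such modules the pairing
\[ (f,g) \longmapsto \pm\, t_X(gf) - t_Y(fg) \]
is antisymmetric, so its cone is a self-dual complex. Dimension shifting then gives all of (1), with no cluster tilting theory (Section~\ref{sect.duality}). For $n=1$ the complex is a version of the one behind Crawley-Boevey's $\Ext$-formula \cite{CB}, see also \cite{GLS2}. In general it is modelled on the derived $\Hom$ over Keller's derived preprojective algebra, whose Calabi-Yau property \cite{K3} it replaces.

The second is that the duality need not be lifted to the DG level. By Serre duality, the complex of $\Gamma$-bimodules which describes the degree shift has cohomology in a single degree, so it is determined by its cohomology (Lemma~\ref{lem.bimodules}).

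The other ideas are borrowed. The tilting object of Section~\ref{sect.graded} is the one in \cite{IO}, and we treat it by the arguments of \cite{Ya,LZ,KMY}, which are very short for a tensor algebra. The use of its graded DG endomorphism algebra in Section~\ref{sect.ungraded} follows \cite{HI}. As in \cite{IO}, part (3) follows from (2) by the theorem of Amiot and Guo.

\section{Background and notation} \label{sect.background}

We work over a field $k$ and write $D = \Hom_k(-,k)$. Modules over finite dimensional algebras are finite dimensional right modules, and maps are composed from right to left. We write $\DD_{\Lambda}$ for the bounded derived category of $\modules \Lambda$. For a DG algebra $R$ we write $\mathrm{D}(R)$ for its derived category, and $\perf R = \thick R$.

\begin{definition}
A $\Hom$-finite triangulated category is \emph{$d$-Calabi-Yau} if there is a bifunctorial isomorphism $\Hom(Y,X[d]) \iso D\Hom(X,Y)$. An object $M$ is \emph{$d$-cluster tilting} if each of the two conditions
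\[ \Hom(M,X[i]) = 0 \text{ for } 0<i<d, \qquad \Hom(X,M[i]) = 0 \text{ for } 0<i<d \]
is equivalent to $X \in \add M$. For modules one uses $\Ext^i$ instead.
\end{definition}

\subsection{Amiot cluster categories}

Let $\Gamma$ be a finite dimensional algebra of finite global dimension, let $d \geqslant 2$, and let $A$ be the trivial extension DG algebra $\Gamma \oplus D\Gamma[-d-1]$. The \emph{$d$-Amiot cluster category} is $\CC^d_{\Gamma} = \thick_{\mathrm{D}(A)}(\Gamma) / \perf A$.

\begin{remark} \label{rem.separable}
In \cite[Section~2.1]{IO} this category is only formed when $\Gamma / \Rad \Gamma$ is separable over $k$, which is automatic if $k$ is perfect. We do the same. The assumption enters only through the next theorem.
\end{remark}

\begin{theorem}[{Amiot \cite[Section~4]{Am}, Guo \cite[Section~4]{Gu}}] \label{thm.AG}
Assume $\gld \Gamma \leqslant d$. Let $\Theta$ be a cofibrant bimodule resolution of $\RHom_{\Gamma}(D\Gamma,\Gamma)[d]$, and put $R = T_{\Gamma} \Theta$. If $\Ho^0(R)$ is finite dimensional, then
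\[ \CC^d_{\Gamma} \approx \perf R / \thick \Gamma, \]
and the image of $R$ in this category is a $d$-cluster tilting object.
\end{theorem}

Here $\Gamma$ is an $R$-module via the projection $R \to \Gamma$. The references divide by the DG modules of finite dimensional total cohomology. These form $\thick \Gamma$, since the simple $\Ho^0(R)$-modules are $\Gamma$-modules.

We also use two standard facts on DG algebras.

\begin{theorem} \label{thm.DG}
\begin{enumerate}
\item (Keller \cite[Section~4]{K1}) Let $X$ be an object of a pretriangulated DG category whose homotopy category is idempotent complete, and let $B$ be quasi-isomorphic to the DG endomorphism algebra of $X$. Then there is a triangle equivalence $\perf B \approx \thick X$ taking $B$ to $X$.
\item (Neeman \cite[Theorem~2.1]{Ne}) Let $G \in \perf R$, and let $\mathscr{L} \subseteq \mathrm{D}(R)$ be the localizing subcategory generated by $G$. Then $\perf R / \thick G \to \mathrm{D}(R) / \mathscr{L}$ is fully faithful.
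\end{enumerate}
\end{theorem}

\subsection{Higher preprojective algebras}

Let $n \geqslant 1$, and let $\Lambda$ be a finite dimensional algebra with $\gld \Lambda \leqslant n$. We put $E = \Ext^n_{\Lambda}(D\Lambda,\Lambda)$ and grade $\Pi = T_{\Lambda} E$ by tensor degree.

The autoequivalence $\bS_n^{-1} = \RHom_{\Lambda}(D\Lambda,-)[n]$ of $\DD_{\Lambda}$ preserves $\DD_{\Lambda}^{\leqslant 0}$, and $\Ho^0(\bS_n^{-1} X) = \Ho^0(X) \otimes_{\Lambda} E$ for $X \in \DD_{\Lambda}^{\leqslant 0}$. In particular $\Ho^0(\bS_n^{-\ell} \Lambda) = \Pi_{\ell}$ for $\ell \geqslant 0$. Serre duality gives a natural isomorphism
\begin{equation} \label{eq.serre}
\Hom_{\DD_{\Lambda}}(\bS_n^{-1} X, Y) \iso D\Hom_{\DD_{\Lambda}}(Y, X[n]).
\end{equation}
For modules $X$ and $Y$ it becomes
\begin{equation} \label{eq.AR}
\Hom_{\Lambda}(X \otimes_{\Lambda} E, Y) \iso D\Ext^n_{\Lambda}(Y,X).
\end{equation}

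\begin{definition}[\cite{IO}] \label{def.vosnex}
The algebra $\Lambda$ is \emph{$n$-representation-finite} if it has an $n$-cluster tilting module. It has the \emph{vosnex property} if $\Pi$ is finite dimensional and $\mathscr{U} = \add \{ \bS_n^{\ell} \Lambda \mid \ell \in \Z \}$ satisfies $\Hom_{\DD_{\Lambda}}(\mathscr{U}[i], \mathscr{U}) = 0$ for $1 \leqslant i \leqslant n-2$.
\end{definition}

\begin{notation}
From now on $\Lambda$ is $n$-representation-finite or has the vosnex property. We put $r = n$ if $\Lambda$ is $n$-representation-finite or $n=1$, and $r = n-1$ otherwise. Thus $r \geqslant 1$.
\end{notation}

The hypothesis on $\Lambda$ is used only through the following lemma.

\begin{lemma} \label{lem.gap}
$\Pi$ is finite dimensional, and $\Ho^{-i}(\bS_n^{-1} \Pi) = 0$ for $0 < i < r$.
\end{lemma}

\begin{proof}
If $\Lambda$ is $n$-representation-finite, then $\Pi$ is a finite dimensional $n$-cluster tilting $\Lambda$-module by \cite[Proposition~1.3, Theorem~1.6]{Iy}. So $D\Lambda \in \add \Pi$, and $\Ho^{-i}(\bS_n^{-1} \Pi) = \Ext^{n-i}_{\Lambda}(D\Lambda,\Pi)$ vanishes for $0<i<n$.

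In the vosnex case we may assume $n \geqslant 2$. Let $\ell \geqslant 0$ and $0 < i < n-1$. The vosnex property gives $\Ho^{-i}(\bS_n^{-\ell} \Lambda) = 0$, so the fiber $F$ of $\bS_n^{-\ell} \Lambda \to \Pi_{\ell}$ lies in $\DD_{\Lambda}^{\leqslant 1-n}$. The same then holds for $\bS_n^{-1} F$. Hence the outer terms of the exact sequence
\[ \Ho^{-i}(\bS_n^{-\ell-1} \Lambda) \to \Ho^{-i}(\bS_n^{-1} \Pi_{\ell}) \to \Ho^{1-i}(\bS_n^{-1} F) \]
are zero.
\end{proof}

\subsection{Cohen-Macaulay modules}

An algebra is \emph{Iwanaga-Gorenstein of dimension at most $1$} if it has injective dimension at most $1$ over itself on both sides. Suppose that this holds for $\Pi$. The modules $X$ with $\Ext^{>0}_{\Pi}(X,\Pi) = 0$ form a Frobenius category $\CM(\Pi)$. It contains all submodules of projective modules, and equals $\modules \Pi$ if $\Pi$ is self-injective. Its stable category $\stabCM(\Pi)$ is Krull-Schmidt, and $\sHom_{\Pi}(X,Y[i]) = \Ext^i_{\Pi}(X,Y)$ for $i>0$. By Buchweitz \cite{Bu} we may identify $\stabCM(\Pi)$ with $\DD_{\Pi} / \perf \Pi$, and with the homotopy category of acyclic complexes of finitely generated projective modules.

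The same holds for the stable category $\stabCM^{\Z}(\Pi)$ of graded modules. We write $X(\ell)_i = X_{i+\ell}$. A subscript $\ell$ on a $\Hom$ or $\Ext$ denotes the part of degree $\ell$, so that $\Hom_{\Pi}(X,Y)_{\ell} = \Hom_{\Pi}(X,Y(\ell))_0$.

\section{The Iwanaga-Gorenstein and Calabi-Yau properties} \label{sect.duality}

This section is devoted to the following result.

\begin{theorem} \label{thm.duality}
\begin{enumerate}
\item $\Pi$ is Iwanaga-Gorenstein of dimension at most $1$. It is self-injective if $r=n$.
\item For $X \in \CM(\Pi)$ and $Y \in \modules \Pi$ there is a natural isomorphism
\[ \Ext^n_{\Pi}(Y,X) \iso D\Ext^1_{\Pi}(X,Y). \]
If $X$ and $Y$ are graded, it induces $\Ext^n_{\Pi}(Y,X)_{-1} \iso D(\Ext^1_{\Pi}(X,Y)_0)$.
\end{enumerate}
\end{theorem}

Applying (2) to $X$ and $Y[-1]$, for Cohen-Macaulay modules $X$ and $Y$, we get the Calabi-Yau property.

\begin{corollary} \label{cor.CY}
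$\stabCM(\Pi)$ is $(n+1)$-Calabi-Yau. For $X, Y \in \stabCM^{\Z}(\Pi)$ there is a natural isomorphism $\sHom_{\Pi}(Y,X[n+1])_{-1} \iso D(\sHom_{\Pi}(X,Y)_0)$.
\end{corollary}

\subsection{A self-dual complex}

\begin{observation} \label{obs.trace}
A $\Pi$-module is a $\Lambda$-module $X$ together with a $\Lambda$-linear map $\mu_X \colon X \otimes_{\Lambda} E \to X$. By \eqref{eq.AR}, $\mu_X$ corresponds to a linear form $t_X$ on $\Ext^n_{\Lambda}(X,X)$.

Let $u \colon X \to Y$ be a $\Lambda$-linear map between $\Pi$-modules. Since \eqref{eq.AR} is natural, $u \mu_X$ and $\mu_Y (u \otimes 1)$ correspond to the forms $g \mapsto t_X(gu)$ and $g \mapsto t_Y(ug)$. Therefore
\begin{equation} \label{eq.linear}
u \text{ is $\Pi$-linear} \quad \Longleftrightarrow \quad t_X(gu) = t_Y(ug) \text{ for all } g \in \Ext^n_{\Lambda}(Y,X).
\end{equation}
\end{observation}

\begin{construction}
For a $\Lambda$-module $X$ let $\mathtt{p}X$ be the projective resolution obtained by iterating the surjection $X \otimes_k \Lambda \to X$ and stopping at the $n$-th syzygy, which is projective. Then $\mathtt{p}$ is an exact functor. So the total $\Hom$-complex
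\[ C(X,Y) = \HOM_{\Lambda}(\mathtt{p}X, \mathtt{p}Y) \]
is exact in both variables. It is finite dimensional, vanishes in degrees above $n$, and has cohomology $\Ext^*_{\Lambda}(X,Y)$.

Now let $X$ and $Y$ be $\Pi$-modules. We regard $t_X$ as a chain map $C(X,X) \to k[-n]$, and define a chain map
\[ \beta_{X,Y} \colon C(X,Y) \otimes_k C(Y,X) \to k[-n], \quad f \otimes g \mapsto (-1)^{|f||g|}\, t_X(gf) - t_Y(fg). \]
It is antisymmetric:
\begin{equation} \label{eq.antisym}
\beta_{Y,X}(g \otimes f) = -(-1)^{|f||g|} \beta_{X,Y}(f \otimes g).
\end{equation}
Write $V^{\vee} = \HOM_k(V,k[-n])$, and let $\varphi_{X,Y} \colon C(X,Y) \to C(Y,X)^{\vee}$ be adjoint to $\beta_{X,Y}$. If $u \colon X' \to X$ is $\Pi$-linear, then $\beta_{X',Y}(fu \otimes g) = \beta_{X,Y}(f \otimes ug)$ by \eqref{eq.linear}. So $\varphi_{X,Y}$ is natural in the $\Pi$-module $X$, and by \eqref{eq.antisym} also in $Y$. We obtain bifunctors on $\modules \Pi$ by setting
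\[ K(X,Y) = \Cone(\varphi_{X,Y})[-1] \qquad \text{and} \qquad \HH^i(X,Y) = \Ho^i(K(X,Y)). \]
By construction there is a long exact sequence
\begin{equation} \label{eq.les}
\HH^i(X,Y) \to \Ext^i_{\Lambda}(X,Y) \xrightarrow{\ \varphi^i\ } D\Ext^{n-i}_{\Lambda}(Y,X) \to \HH^{i+1}(X,Y).
\end{equation}
\end{construction}

\begin{proposition} \label{prop.complex}
\begin{enumerate}
\item $\HH^*$ is a $\delta$-functor in each variable, with $\HH^i = 0$ for $i<0$ and $\HH^0 = \Hom_{\Pi}$.
\item There are natural isomorphisms $\HH^i(X,Y) \iso D\HH^{n+1-i}(Y,X)$.
\item $\HH^i(\Pi,Y) = 0$ for $1 \leqslant i \leqslant r$ and all $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functor $K$ is exact in both variables. For $i<0$ the two middle terms of \eqref{eq.les} vanish. Hence $\HH^i = 0$ for $i<0$, and $\HH^0(X,Y)$ is the kernel of $\varphi^0$. This is $\Hom_{\Pi}(X,Y)$ by \eqref{eq.linear}.

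(2) Equation \eqref{eq.antisym} says that $\varphi_{Y,X}^{\vee} = -\varphi_{X,Y}$. Thus we have natural isomorphisms $K(Y,X)^{\vee} \iso \Cone(-\varphi_{X,Y}) \iso K(X,Y)[1]$.

(3) The ideal $\Pi_{>0}$ is nilpotent, so by (1) we may assume $YE = 0$, that is, $t_Y = 0$. Then $\varphi^i(f)$ is the form $g \mapsto \pm t_{\Pi}(gf)$. Under \eqref{eq.serre} the form $t_{\Pi}$ corresponds to the composition
\[ \bS_n^{-1} \Pi \xrightarrow{\ q\ } \Pi \otimes_{\Lambda} E \xrightarrow{\ \mu\ } \Pi, \]
where $q$ is the map to $\Ho^0$ and $\mu = \mu_{\Pi}$. By naturality of \eqref{eq.serre}, $\varphi^i$ is therefore identified, up to sign, with
\[ \Ext^i_{\Lambda}(\Pi,Y) \xrightarrow{\ \mu^*\ } \Ext^i_{\Lambda}(\Pi \otimes_{\Lambda} E, Y) \xrightarrow{\ q^*\ } \Hom_{\DD_{\Lambda}}(\bS_n^{-1} \Pi, Y[i]). \]
Since $\mu$ is a split monomorphism with cokernel $\Lambda$, the map $\mu^*$ is surjective for $i=0$ and bijective for $i>0$. The fiber of $q$ lies in $\DD_{\Lambda}^{\leqslant -r}$ by Lemma~\ref{lem.gap}, so $q^*$ is bijective for $i<r$ and injective for $i=r$. Hence $\varphi^i$ is surjective for $i<r$ and injective for $1 \leqslant i \leqslant r$. Now apply \eqref{eq.les}.
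\end{proof}

\begin{observation} \label{obs.grading}
If $X$ is graded, then $\mu_X$ maps $X_a \otimes_{\Lambda} E$ to $X_{a+1}$, so $t_X$ vanishes outside $\Ext^n_{\Lambda}(X,X)_{-1}$. For graded $X$ and $Y$ it follows that $\varphi_{X,Y}$ is the direct sum of maps $C(X,Y)_{\ell} \to (C(Y,X)_{-1-\ell})^{\vee}$. Their cones define a grading on $\HH^i(X,Y)$, which for $i=0$ is the usual one. The duality of Proposition~\ref{prop.complex}(2) pairs degree $\ell$ with degree $-1-\ell$.
\end{observation}

\subsection{Comparison with \texorpdfstring{$\Ext$}{Ext}}

\begin{proof}[Proof of Theorem~\ref{thm.duality}]
Since $\Ext^*_{\Pi}(-,Y)$ is a universal $\delta$-functor, Proposition~\ref{prop.complex}(1) gives maps
\[ c^i \colon \Ext^i_{\Pi}(X,Y) \to \HH^i(X,Y), \]
natural in $X$ and $Y$, with $c^0$ the identity. For graded modules they preserve degrees, since we may use a graded projective resolution of $X$. Dimension shifting along a projective resolution of $X$ shows:
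\begin{itemize}
\item[$(*)$] If $\HH^i(\Pi,Y) = 0$ for $1 \leqslant i \leqslant s$, then $c^i$ is bijective for $i \leqslant s$ and injective for $i = s+1$.
\end{itemize}
By Proposition~\ref{prop.complex}(3) this applies to every $Y$ with $s=r$. In particular $c^1$ is always bijective and $c^2$ is always injective.

(1) As $n+1-r \leqslant 2$, for any module $X$ we have
\[ \Ext^{n+1-r}_{\Pi}(X,\Pi) \hookrightarrow \HH^{n+1-r}(X,\Pi) \iso D\HH^r(\Pi,X) = 0. \]
So the right module $\Pi$ has injective dimension at most $n-r \leqslant 1$. The left module $D\Pi$ then has projective dimension at most $1$ and no self-extensions, and it has as many non-isomorphic indecomposable summands as $\Pi$. By Bongartz \cite{Bo} it is a tilting module. Hence there is an exact sequence of left modules $0 \to \Pi \to I^0 \to I^1 \to 0$ with $I^0, I^1 \in \add D\Pi$.

(2) Let $X \in \CM(\Pi)$. Then
\[ \HH^n(\Pi,X) \iso D\HH^1(X,\Pi) \iso D\Ext^1_{\Pi}(X,\Pi) = 0. \]
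Since $r \geqslant n-1$, statement $(*)$ applies with $s=n$ when the second argument is $X$. Thus
\[ \Ext^n_{\Pi}(Y,X) \iso \HH^n(Y,X) \iso D\HH^1(X,Y) \iso D\Ext^1_{\Pi}(X,Y). \]
The graded statement follows from Observation~\ref{obs.grading}.
\end{proof}

\section{The graded stable category} \label{sect.graded}

\begin{construction}
Let $m$ be the top degree of $\Pi$. We put
\[ P = \bigoplus_{i=1}^m \Pi(i), \qquad T = P_{\geqslant 0}, \qquad N = T_0 = \Pi_{>0}. \]
As a submodule of $P$, the module $T$ is Cohen-Macaulay. Since $\Pi$ is a tensor algebra we have $\Pi(i)_{\geqslant 0} = \Pi_i \otimes_{\Lambda} \Pi$. So $T = N \otimes_{\Lambda} \Pi$, with the $\Lambda$-module $N$ placed in degree $0$, and
\begin{equation} \label{eq.adj}
\Hom_{\Pi}(T,M)_0 = \Hom_{\Lambda}(N,M_0)
\end{equation}
for every graded module $M$. Since $N = \Pi \otimes_{\Lambda} E$, formula \eqref{eq.AR} gives
\begin{equation} \label{eq.nomaps}
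\Hom_{\Lambda}(N,\Lambda) \iso D\Ext^n_{\Lambda}(\Lambda,\Pi) = 0.
\end{equation}
Consequently $\Gamma = \sEnd_{\Lambda}(\Lambda \oplus N) = \End_{\Lambda}(N) = \End_{\Pi}(T)_0$.
\end{construction}

\begin{theorem} \label{thm.tilting}
The algebra $\Gamma$ has finite global dimension, and $- \otimes_{\Gamma} T$ induces a triangle equivalence $\mathrm{K}^{\rm b}(\proj \Gamma) \to \stabCM^{\Z}(\Pi)$.
\end{theorem}

We first check that $T$ is a tilting object, following \cite{Ya,LZ,KMY}.

\begin{lemma} \label{lem.rigid}
\begin{enumerate}
\item $\sHom_{\Pi}(T,T[j])_{\ell} = 0$ for $j>0$ and $\ell \geqslant 0$.
\item $\sHom_{\Pi}(T,T[j])_0 = 0$ for $j<0$, and $\sEnd_{\Pi}(T)_0 = \Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cdots \to Q^{-1} \to Q^0 \to T$ be a minimal graded projective resolution. All $Q^i$ are generated in non-negative degrees.

(1) Consider the exact sequence
\[ \Ext^{j-1}_{\Pi}(T,(P/T)(\ell))_0 \to \Ext^j_{\Pi}(T,T(\ell))_0 \to \Ext^j_{\Pi}(T,P(\ell))_0. \]
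The left term vanishes since $(P/T)(\ell)$ is concentrated in negative degrees. The right term vanishes since $T$ is Cohen-Macaulay.

(2) The degree $0$ part of $Q^i$ lies in $\add \Lambda$, so $\Hom_{\Pi}(T,Q^i)_0 = 0$ by \eqref{eq.adj} and \eqref{eq.nomaps}. For $j<0$ the syzygy $T[j]$ is a submodule of $Q^{j+1}$, which gives the first claim. An element of $\Gamma$ factoring through a projective module factors through $Q^0$, which gives the second.
\end{proof}

\begin{lemma} \label{lem.generates}
We have $\thick T = \stabCM^{\Z}(\Pi)$.
\end{lemma}

\begin{proof}
Let $\mathscr{S}$ be the thick subcategory of the bounded derived category of graded $\Pi$-modules generated by $T$ and the graded projective modules. It contains the graded injective modules, by Theorem~\ref{thm.duality}(1), and the modules $\Pi(i)_{<0} = \Pi(i)/\Pi(i)_{\geqslant 0}$ for all $i \geqslant 1$. We show that it contains all modules concentrated in a single degree. As $\gld \Lambda < \infty$, it suffices to find, for each degree, a copy of $\Lambda$ or of $D\Lambda$ in $\mathscr{S}$ concentrated in that degree.

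For $i \geqslant 1$ the kernel of $\Pi(i)_{<0} \twoheadrightarrow \Lambda(i)$ is concentrated in degrees $1-i, \ldots, -1$. So $\Lambda(i) \in \mathscr{S}$ by induction on $i$, and this settles the negative degrees. For $i \geqslant 0$ the cokernel of $(D\Lambda)(-i) \hookrightarrow (D\Pi)(-i)$ is concentrated in degrees below $i$. So $(D\Lambda)(-i) \in \mathscr{S}$, again by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tilting}]
We view $\stabCM^{\Z}(\Pi)$ as a quotient of the derived category. The functor is fully faithful by Lemma~\ref{lem.rigid}. Its image is thick since $\mathrm{K}^{\rm b}(\proj \Gamma)$ is idempotent complete, so it is dense by Lemma~\ref{lem.generates}.

For the global dimension we argue as in \cite{KMY}. Let $S$ be the sum of the graded simple modules lying in degrees $0, \ldots, m$. For $X \in \mathrm{K}^{\rm b}(\proj \Gamma)$, the radical filtration of the complex $X \otimes_{\Gamma} T$ has length at most the Loewy length of $\Pi$. Its subquotients are complexes over the semisimple category $\add S$, hence finite sums of suspensions of summands of $S$. Moreover $S \in \thick T$. So there is a bound $s$ such that every object of $\mathrm{K}^{\rm b}(\proj \Gamma)$ is a summand of an object built from finite sums of suspensions of $\Gamma$ by at most $s$ extensions. By Rouquier \cite[Proposition~7.25]{Ro}, a finite dimensional algebra with this property has finite global dimension.
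\end{proof}

\section{The stable category as a cluster category} \label{sect.ungraded}

We put $d = n+1$. It remains to prove the following.

\begin{theorem} \label{thm.cluster}
We have $\gld \Gamma \leqslant d$, and there is a triangle equivalence
\[ \CC^d_{\Gamma} \approx \stabCM(\Pi) \]
taking the cluster tilting object of Theorem~\ref{thm.AG} to $T$.
\end{theorem}

\begin{corollary} \label{cor.cto}
$T = \bigoplus_{i \geqslant 1} \Pi_{\geqslant i}$ is an $(n+1)$-cluster tilting object of $\stabCM(\Pi)$.
\end{corollary}

\subsection{The DG endomorphism algebra of \texorpdfstring{$T$}{T}}

\begin{construction}
Write $(-)^*$ for the $\Pi$-dual. For a graded Cohen-Macaulay module $X$ the natural maps
\[ X \otimes_k \Pi \twoheadrightarrow X \qquad \text{and} \qquad X \iso X^{**} \hookrightarrow (\Pi \otimes_k X^*)^* \]
have Cohen-Macaulay kernel and cokernel, respectively. Iterating them gives an acyclic complex $\widehat{X}$ of finitely generated graded projective modules, which represents $X$ and is functorial in $X$. In particular $\Gamma$ acts on $\widehat{T}$. We put
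\[ B_{\ell} = \HOM_{\Pi}(\widehat{T},\widehat{T})_{\ell} \qquad \text{and} \qquad B = \bigoplus_{\ell \in \Z} B_{\ell}. \]
Then $B$ is a DG algebra, each $B_{\ell}$ is a complex of $\Gamma$-bimodules, and
\[ \Ho^j(B_{\ell}) = \sHom_{\Pi}(T,T[j])_{\ell}. \]
So the inclusion $B \to \HOM_{\Pi}(\widehat{T},\widehat{T})$ is a quasi-isomorphism. By Lemma~\ref{lem.rigid}, so is $\Gamma \to B_0$.
\end{construction}

\begin{lemma} \label{lem.bimodules}
\begin{enumerate}
\item Multiplication $B_a \otimes^L_{\Gamma} B_b \to B_{a+b}$ is a quasi-isomorphism for all $a,b \in \Z$.
\item In the derived category of $\Gamma$-bimodules we have
\[ B_{-1} \iso D\Gamma[-d] \qquad \text{and} \qquad B_1 \iso \RHom_{\Gamma}(D\Gamma,\Gamma)[d]. \]
\item $\gld \Gamma \leqslant d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The composition map
\[ \HOM_{\Pi}(\widehat{T},V)_0 \otimes^L_{\Gamma} B_b \to \HOM_{\Pi}(\widehat{T},V)_b \]
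is a quasi-isomorphism for $V = \widehat{T}$, hence for all $V \in \thick \widehat{T}$. By Lemma~\ref{lem.generates} we may take $V = \widehat{T}(a)$.

(2) Corollary~\ref{cor.CY} gives $\Ho^j(B_{-1}) \iso D(\sHom_{\Pi}(T,T[d-j])_0)$. By Lemma~\ref{lem.rigid} this is zero for $j \neq d$. For $j=d$ it is $D\Gamma$, and the isomorphism is one of bimodules because the duality is natural in both variables. A complex with cohomology in one degree is isomorphic to its cohomology in the derived category, so $B_{-1} \iso D\Gamma[-d]$. By (1), $B_1$ is inverse to $B_{-1}$, so $B_1 \iso \RHom_{\Gamma}(B_{-1},\Gamma)$.

(3) By (2) and Lemma~\ref{lem.rigid}(1), $\Ext^j_{\Gamma}(D\Gamma,\Gamma) = \Ho^{j-d}(B_1) = 0$ for $j>d$. The global dimension is finite by Theorem~\ref{thm.tilting}, so for $\Gamma \neq 0$ it is the largest $j$ with $\Ext^j_{\Gamma}(D\Gamma,\Gamma) \neq 0$.
\end{proof}

\subsection{The equivalence}

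\begin{proof}[Proof of Theorem~\ref{thm.cluster}]
Choose a cofibrant bimodule resolution $\Theta \to B_1$. It extends to a morphism of DG algebras
\[ R = T_{\Gamma} \Theta \to B, \]
which is a quasi-isomorphism onto $B_{\geqslant 0}$ by Lemma~\ref{lem.bimodules}(1). In particular $\Ho^0(R) \subseteq \sEnd_{\Pi}(T)$ is finite dimensional. By Lemma~\ref{lem.bimodules}(2,3), Theorem~\ref{thm.AG} applies to $R$, and $\CC^d_{\Gamma} \approx \perf R / \thick \Gamma$.

By Theorem~\ref{thm.DG}(1) we may identify $\perf B$ with the thick subcategory of $\stabCM(\Pi)$ generated by $T$. We show that $\mathtt{F} = - \otimes^L_R B \colon \mathrm{D}(R) \to \mathrm{D}(B)$ induces the required equivalence.

\textsc{Step I:} \emph{$\mathtt{F}$ vanishes on $\Gamma$.} The $R$-module $\Gamma$ is the cone of $\Theta \otimes_{\Gamma} R \to R$, and in particular it is perfect. So $\mathtt{F}\Gamma$ is the cone of $\Theta \otimes_{\Gamma} B \to B$, which is acyclic by Lemma~\ref{lem.bimodules}(1). Thus $\mathtt{F}$ vanishes on the localizing subcategory $\mathscr{L}$ generated by $\Gamma$, and induces a functor
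\[ \overline{\mathtt{F}} \colon \perf R / \thick \Gamma \to \perf B \subseteq \stabCM(\Pi), \qquad R \mapsto T. \]

\textsc{Step II:} \emph{$\overline{\mathtt{F}}$ is fully faithful.} The cone of $R \to B$ is quasi-isomorphic to $B / B_{\geqslant 0}$. This is the union of the submodules $B_{\geqslant -\ell} / B_{\geqslant 0}$, and $R$ acts on their successive quotients $B_{-\ell}$ through $\Gamma$. So the cone lies in $\mathscr{L}$. On the other hand $\Hom_{\mathrm{D}(R)}(\mathscr{L},B) = \Hom_{\mathrm{D}(B)}(\mathtt{F}\mathscr{L},B) = 0$. These two facts give
\begin{align*}
\Hom_{\mathrm{D}(R)/\mathscr{L}}(R,R[j]) & \iso \Hom_{\mathrm{D}(R)/\mathscr{L}}(R,B[j]) \\
& \iso \Hom_{\mathrm{D}(R)}(R,B[j]) \iso \Hom_{\mathrm{D}(B)}(B,B[j]).
\end{align*}
The composition is the map induced by $\mathtt{F}$, because $R \to B$ is the unit of the adjunction between $\mathtt{F}$ and restriction. By Theorem~\ref{thm.DG}(2), $\overline{\mathtt{F}}$ is fully faithful on the suspensions of $R$, and hence on all of $\perf R / \thick \Gamma$.

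\textsc{Step III:} \emph{$\overline{\mathtt{F}}$ is dense in $\stabCM(\Pi)$.} By Step~II its essential image is a full triangulated subcategory. It contains $eT = \overline{\mathtt{F}}(eR)$ for every idempotent $e \in \Gamma$. By Theorem~\ref{thm.tilting} it therefore contains all objects coming from $\stabCM^{\Z}(\Pi)$. These include the simple $\Pi$-modules, from which every object of $\DD_{\Pi} / \perf \Pi$ is obtained by suspensions and cones.
\end{proof}

\begin{example}
Let $\Lambda$ be given by the quiver $1 \to 2 \to \cdots \to n+1$, with all paths of length two equal to zero. It is $n$-representation-finite, and $E$ is one dimensional. The algebra $\Pi$ is given by the oriented cycle with $n+1$ vertices, again with radical square zero, and with the new arrow in degree $1$. The module $T$ is simple, $\Gamma = k$, and $\Omega^{n+1} T = T(-1)$. Hence $\Ho^*(B) = k[x,x^{-1}]$ with $x \in \Ho^{-n-1}(B_1)$, and $R = k[x]$. The equivalence $\CC^{n+1}_k \approx \stabmod \Pi$ is obtained by inverting $x$.
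\end{example}

\end{document}
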